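# The topological concordance order of three-strand pretzel knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of every three-strand pretzel knot in the topological concordance group. Such a knot has infinite order unless it is ribbon, has Alexander polynomial one, or is an amphichiral two-bridge knot of genus one. This also determines all the smooth concordance orders. In particular, every knot in Lecuona's exceptional family has infinite order.

## 1. Introduction

A pretzel knot $P(p,q,r)$ is *odd* if all three parameters are odd, and *even* if one is even. Permuting the parameters, reversing the orientation or taking the mirror image does not change its concordance order.

**Previous results.** Miller [Mi] proved that an odd three-strand pretzel knot is topologically slice only if it is ribbon or has trivial Alexander polynomial. She proved the same for even ones, apart from some members of Lecuona's family [Le]
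$$P_a=P\big(-a,\;a+2,\;(a+1)^2/2\big),\qquad a\ge3\text{ odd}.$$
Kim, Lee and Song [KLS] excluded most of the remaining $P_a$. Saurabh [Sa] recently showed that no $P_a$ is algebraically slice. So the slice three-strand pretzel knots are known in both categories.

Less is known about concordance orders. The *smooth* orders of the *odd* knots were found by Greene and Jabuka [GJ], and by Lisca [Lis] in the two-bridge case. Their tools, Donaldson's theorem and Heegaard Floer homology, do not apply topologically. Topological results cover special cases, such as twist knots [Ki, Il] and knots satisfying the Livingston–Naik criterion at a prime congruent to $3$ modulo $4$ [LN].

**New results.**

**Theorem A.** *Let $K$ be a three-strand pretzel knot, considered up to isotopy and mirror image. Its order in the topological concordance group is:*

1. *one, if $K$ is $P(p,q,-q)$ or $P(1,q,-q-4)$ with $q$ odd, or an odd knot $P(p,q,r)$ with $pq+qr+rp=-1$;*
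2. *two, if $K$ is $P(1,q,-q-2)$ with $q\ge1$ odd;*
3. *infinite in every other case.*

The first two families in (1) are known to be ribbon (see [GJ, Mi]). The third has trivial Alexander polynomial, so it is topologically slice [FQ]. Its nontrivial members have infinite smooth order by [GJ, Theorem 1.1]. The knots in (2) are reversible and amphichiral. Hence:

**Corollary B.** *The smooth and topological concordance orders of a three-strand pretzel knot agree, unless it is a nontrivial knot with Alexander polynomial one. In particular, every $P_a$ has infinite order in both groups.*

Theorem A contains the classification of topologically slice knots in [Mi, KLS, Sa], and its proof does not use that classification. To my knowledge it is new for both odd and even knots, and for even knots it is also new in the smooth category.

**Method.** For odd knots we sharpen Miller's estimates to an exact formula for the Casson–Gordon signatures. We then apply finite Fourier analysis on metabolizers. The knots $P_a$ have determinant one, so for them we use the three-fold branched cover. Summing an invariant over a metabolizer is an idea from [LN] and [GRS]. The computation in §3, and the comparison of $\chi$ with $2\chi$ in §4.4, follow [Mi].

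## 2. Casson–Gordon signatures

### 2.1. Three-manifolds

A character $\chi:H_1(Y)\to\mathbb Q/\mathbb Z$ defines a local system $\mathbb C_\chi$. Put $\eta(Y,\chi)=\dim H_1(Y;\mathbb C_\chi)$. Let $\sigma(Y,\chi)$ be the invariant of [CG1]. It is additive under connected sum and vanishes for $\chi=0$. If $\chi$ extends over a cobordism $W$ from $Y$ to $Y'$, then
$$\sigma(Y',\chi)-\sigma(Y,\chi)=\operatorname{sign}W-\operatorname{sign}^\chi W. \tag{2.1}$$

In real-valued formulas we represent elements of $\mathbb Q/\mathbb Z$ in $[0,1)$. Put $B(x)=x(1-x)$.

We use the Cimasoni–Florens formula [CF, Theorem 6.7], with the sign convention of [Mi]. Let $Y$ be surgery on a framed link $L$ with linking matrix $\Lambda$. Let $\chi$ have prime-power order $m$, and suppose each meridian value $x_i$ has order $m$. Then
$$\sigma(Y,\chi)=\operatorname{sign}\Lambda-\sigma_L-2\sum_i\Lambda_{ii}B(x_i)+\sum_{i<j}\Lambda_{ij}(1-2x_i)(1-2x_j). \tag{2.2}$$
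Here $\sigma_L$ is the multivariable signature. It is the signature of a Hermitian matrix whose size is the first Betti number of a C-complex for $L$, that is, a union of Seifert surfaces for the components meeting only in clasps.

**Lemma 2.1.**

(a) *Suppose $W$ in (2.1) consists of one 2-handle. Then $|\operatorname{sign}^\chi W|+|\eta(Y',\chi)-\eta(Y,\chi)|\le1$. If the attaching circle is nonzero in $H_1(Y;\mathbb C_\chi)$, then $\operatorname{sign}^\chi W=0$.*

(b) *Let $Y,Y'$ be Dehn fillings of a manifold $Z$ with torus boundary, and let $\chi$ be a character of $Z$ vanishing on $\partial Z$. Then*
$$|\sigma(Y',\chi)-\sigma(Y,\chi)|+|\eta(Y',\chi)-\eta(Y,\chi)|\le2.$$

*Proof.* (a) With twisted coefficients, the sequence
$$H_2(Y)\to H_2(W)\to\mathbb C\to H_1(Y)\to H_1(W)\to0$$
is exact, and $H_2(Y)$ maps into the radical of the intersection form. So $|\operatorname{sign}^\chi W|\le1$, and the form vanishes if the attaching circle is nonzero. The same holds from the other end of $W$. Each of the two values of $\eta$ exceeds $\dim H_1(W)$ by $0$ or $1$. If they differ, one of the two attaching circles is nonzero.

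(b) Replace the rational surgery by integral surgery on the same knot with a chain of unknots attached. Then $Y'$ is obtained by one 2-handle from the connected sum of $Y$ with a lens space (or $S^3$) carrying the trivial character. That summand changes neither $\sigma$ nor $\eta$. Apply (a) and (2.1). ∎

### 2.2. Knots

Let $n\in\{2,3\}$, and let $\Sigma_n$ be the $n$-fold cyclic branched cover of $K$. Let $A$ be the group of characters of $\Sigma_n$, with its nonsingular linking form. Write $A[m]$ for its $m$-torsion. Let $X_n$ be the $n$-fold cyclic cover of zero surgery on $K$, with its natural surjection $\phi:H_1(X_n)\to\mathbb Z$.

For $\chi\in A$ of prime-power order $m$, some multiple $r(X_n,\chi,\phi)$ bounds a manifold $V$ over $\mathbb Z/m\times\mathbb Z$. For $z\in S^1$, let $s_z(V)$ be the average of the one-sided limits at $t=z$ of the signature of the $\mathbb C(t)$-twisted intersection form. Set
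$$f_z(\chi)=\big(\operatorname{sign}V-s_z(V)\big)/r,\qquad f=f_1.$$
Up to a global sign, these are the signatures of the invariant $\tau(K,\chi)$ of [CG2]. They are invariant under deck transformations. We use three known results.

**(CG1)** *If the connected sum $\nu K$, $\nu\geq 1$, is topologically slice, then $f_z(0)=0$, and there is a subgroup $M=M^\perp\subset A^\nu$ such that $\sum_i f_z(\chi_i)=0$ for every $(\chi_1,\dots,\chi_\nu)\in M$ of prime-power order.*

This is [CG2, Theorem 2], valid topologically by [FQ], together with additivity and Corollary B2 of [Lit]. Note that $A^\nu/M\cong\operatorname{Hom}(M,\mathbb Q/\mathbb Z)\cong M$.

**(CG2)** *For $\chi\neq0$, we have $|f(\chi)-\sigma(\Sigma_n,\chi)|\le1+\eta(\Sigma_n,\chi)$.* See [CG2, Theorem 3] and [Mi, §2].

**(CG3)** *If $K$ has genus one and signature zero, $n=2$, and $\chi$ has order a power of the prime $d$, then $f(\chi)\in4\mathbb Z[1/d]$.*

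Indeed, Gilmer's formula ([Gi]; see [Na, Theorem 7] or [Ki, §4.1]) gives
$$\pm f(\chi)=2\sigma_J(e^{2\pi i x})+4\theta(J,J)B(x).$$
Here $J$ is a curve on the Seifert surface, $\theta$ is the Seifert form, and $x$ has $d$-power order. The Tristram–Levine signature $\sigma_J$ is even at roots of unity of prime-power order. We use only this formula from [Gi], and not the slicing theorem whose correction is described in [Ki].

Part (b) of the next lemma is a form of the relation between $\tau$ and twisted Alexander polynomials in [KL].

**Lemma 2.2.** *Let $\chi\ne0$ have prime-power order $m$. Let $R=\mathbb C[t^{\pm1}]$, twisted by $\chi$ and $\phi$.*

(a) *We have $f(\chi)-\sigma(\Sigma_n,\chi)\in\frac12\mathbb Z$.*

(b) *If the order of $H_1(X_n;R)$ has a simple zero on $S^1$, then $f_z(\chi)\ne0$ for some $z$.*

*Proof.* The group $\Omega_3(\mathbb Z/m\times\mathbb Z)=\Omega_3(\mathbb Z/m)$ is generated by a lens space. So there is a cobordism $W$ over $\mathbb Z/m\times\mathbb Z$ from $L$ to $X_n$, where $L$ is a disjoint union of lens spaces with nontrivial characters. Hence
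$$f_z(\chi)=\sigma(L,\chi)+\operatorname{sign}W-s_z(W).$$
A 2-handle along the lifted knot gives a cobordism from $\Sigma_n$ to $X_n$ over which $\chi$ extends. By (2.1), $\sigma(L,\chi)\equiv\sigma(\Sigma_n,\chi)\pmod{\mathbb Z}$. This proves (a).

After surgery we may assume $W$ is connected with $\pi_1W=\mathbb Z/m\times\mathbb Z$. Then $H_0$ and $H_1$ of both $W$ and $(W,\partial W)$ vanish over $R$. By duality, $H_2(W;R)$ is free, and its Hermitian intersection matrix $Q(t)$ presents $H_1(\partial W;R)=H_1(X_n;R)$. The real function $\det Q$ on $S^1$ changes sign at a simple zero. So the signature of $Q$ is not constant. ∎

For $\chi$ of prime order $d$, let $\bar f_z(\chi)$ be the average of $f_z$ over the nonzero multiples of $\chi$, and put $\bar f=\bar f_1$.

**Lemma 2.3.** *Let $d$ be a prime dividing $|A|$, and fix $z$. If the numbers $\bar f_z(\chi)$, for $\chi$ of order $d$, are all negative or all positive, then $K$ has infinite order.*

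*Proof.* Otherwise take an element of order $d$ in $M$, and sum (CG1) over its multiples. ∎

If $x$ has prime order $d$, the average of $B$ over the nonzero multiples of $x$ is
$$\beta=\frac{d+1}{6d}>\frac16. \tag{2.3}$$

## 3. The double branched cover

Let $K=P(p_1,p_2,p_3)$. As in [Mi], $\Sigma_2$ is surgery on a $0$-framed unknot and three of its meridians, framed $p_1,p_2,p_3$. The linking matrix is congruent over $\mathbb Q$ to the sum of a hyperbolic plane and
$$G=\begin{pmatrix}p_1+p_3&p_3\\p_3&p_2+p_3\end{pmatrix},\qquad \det G=p_1p_2+p_2p_3+p_3p_1.$$
Put $D=|\det G|=|A|$. We have
$$\pi_1\Sigma_2=\langle\mu_0,\dots,\mu_3\mid[\mu_0,\mu_i],\ \mu_i^{p_i}\mu_0\ (i=1,2,3),\ \mu_1\mu_2\mu_3\rangle.$$
So a character is given by values $e=\chi(\mu_0)$ and $x_i=\chi(\mu_i)$ satisfying
$$x_1+x_2+x_3=0,\qquad p_ix_i=-e\qquad\text{in }\mathbb Q/\mathbb Z. \tag{3.1}$$

**Lemma 3.1.** *Suppose all $p_i\ne0$. Let $\chi\ne0$ have prime-power order $m$, where $m$ is prime or coprime to $p_1p_2p_3$.*

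(a) *If $e\ne0$, then all $x_i\neq0$, $\eta=0$, and*
$$\sigma(\Sigma_2,\chi)=\operatorname{sign}G-2\sum p_iB(x_i)+\varepsilon(1-2e),\qquad \varepsilon:=\sum(1-2x_i)=\pm1.$$

(b) *If $e=0$ and $I=\{i:x_i\ne0\}$, then $\eta=|I|-2$ and*
$$\sigma(\Sigma_2,\chi)=\operatorname{sign}G-2\sum p_iB(x_i)-\sum_{i\notin I}\operatorname{sign}p_i.$$

*Proof.* (a) All four meridian values have order $m$, and the link has a contractible C-complex. So (2.2) gives the formula. The central element $\mu_0$ acts nontrivially, so $\eta=0$.

(b) A twisted cocycle vanishes on $\mu_0$ and on $\mu_i$ for $i\notin I$. Its remaining $|I|$ values satisfy one linear relation. The coboundaries form a line, so $\eta=|I|-2$.

Omitting the $0$-framed component gives a connected sum of lens spaces with
$$\sigma=\sum_{i\in I}\big(\operatorname{sign}p_i-2p_iB(x_i)\big).$$
The last handle has signature $\operatorname{sign}G-\sum_i\operatorname{sign}p_i$. Its attaching circle $\mu_1\mu_2\mu_3$ is detected by the cocycle equal to $1$ on one $\mu_i$, $i\in I$, and to $0$ on the other two. Apply Lemma 2.1(a) and (2.1). ∎

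**Two-bridge cases.** The knot $P(\pm1,q,r)$ is two-bridge. Two blow-downs show that its double cover is surgery on the Hopf link with framings $q\pm1$ and $r\pm1$. The classification of two-bridge knots gives two facts.

- For $N\ge0$, the knots $P(1,1,2N)$, $P(-1,3,2N+2)$ and $P(1,1,-2N-1)$ agree up to mirror image. This is the twist knot $T_N$, with Alexander polynomial $-Nt+(2N+1)-Nt^{-1}$.
- For odd $q\ge1$, the knot $P(1,q,-q-2)$ has fraction $((q+1)^2+1)/(q+1)$, so it is amphichiral and reversible. Its determinant is not a square, so it has order two.

It remains to prove that every knot of finite order appears in (1) or (2) of Theorem A.

## 4. Odd pretzel knots

Let $K=P(p_1,p_2,p_3)$ be odd, with $\nu K$ topologically slice, and fix $M$ as in (CG1). The knot has a genus one Seifert surface with symmetrized Seifert form $\pm G$. So $\operatorname{sign}G=0$, and
$$D=-(p_1p_2+p_2p_3+p_3p_1)\equiv1\pmod4.$$
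Throughout this section we assume that $D>1$ and that no two parameters sum to zero, since otherwise $K$ appears in (1).

### 4.1. An exact formula

For $e\in\mathbb Q/\mathbb Z$ of odd order, let $\tilde e$ be its unique representative in $(-1,1)$ with even numerator. Put $E(\chi)=\varepsilon\tilde e$ if $e\ne0$, and $E(\chi)=0$ if $e=0$. Define
$$F(\chi)=\sum_ip_iB(x_i)+E(\chi). \tag{4.1}$$
Then $F(0)=0$ and $F(-\chi)=F(\chi)$.

**Proposition 4.1.** *For $\chi$ as in Lemma 3.1, $f(\chi)=-2F(\chi)$.*

*Proof.* Let $d$ be the prime dividing $m$; it is odd. Both $f$ and $\sigma$ lie in $\mathbb Z[1/d]$, so $f-\sigma$ is an integer by Lemma 2.2(a). Since $B(x_i)\in2\mathbb Z[1/d]$, (CG3) gives
$$c:=f(\chi)+2\sum p_iB(x_i)\in4\mathbb Z[1/d].$$

If $e=0$, then Lemma 3.1(b) and (CG2) show that $c$ is an integer with $|c|\le2$. Thus $c=0$.

If $e\ne0$, then $c=\varepsilon(1-2e)+j$ with $j\in\{0,\pm1\}$. Parity excludes $j=0$. So $c$ is $-2\varepsilon e$ or $-2\varepsilon(e-1)$, and divisibility by $4$ selects $-2\varepsilon\tilde e$. ∎

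We also need the Fourier coefficients of $B$. The function $B(t/m)$ on $\mathbb Z/m$ has mean $(1-m^{-2})/6$. Its second difference is $-2/m^2+(2/m)\delta_{t,0}$. So for $n\not\equiv0$,
$$\frac1m\sum_tB(t/m)\,e^{-2\pi int/m}=-\frac{b(n)}{2\pi^2},\qquad b(n):=\frac{(\pi/m)^2}{\sin^2(\pi n/m)}. \tag{4.2}$$
For odd $m$, Fourier inversion at $t=0$ gives $\sum_{0<n<m/2}b(n)<\pi^2/6<2$. Since $b(1)>1$,
$$b(1)>\sum_{1<n<m/2}b(n). \tag{4.3}$$

### 4.2. The parameters are pairwise coprime

Suppose a prime $d$ divides $p_1$ and $p_2$. Then every character of order $d$ has $e=0$.

If $d\nmid p_3$, such a character has $x_3=0$ and $F=(p_1+p_2)B(x_1)$. This has a fixed nonzero sign, contradicting Lemma 2.3.

If $d\mid p_3$, then $A[d]\cong(\mathbb Z/d)^2$. Since $A^\nu/M\cong M$, the $\mathbb F_d$-space $V=M[d]$ has dimension at least $\nu$. The values $x_1,x_2,x_3$ on the $\nu$ summands give $3\nu$ linear functionals that separate the points of $V$. Group the nonzero ones into classes under equality up to sign. Then (CG1) reads
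$$\sum_{\pm\ell}c_\ell\,B(\ell(v))=0\qquad(v\in V),$$
where $c_\ell$ is the sum of the parameters attached to the members of the class $\pm\ell$.

The Fourier coefficient at $\ell$ gives $\sum_{0<n<d/2}b(n)\,c_{\ell/n}=0$. Choosing $|c_\ell|$ maximal and using (4.3), we see that all $c_\ell$ vanish. The parameters are odd and no two sum to zero, so each nonempty class has at least four members. Hence $\dim V\le3\nu/4$, a contradiction.

So the parameters are pairwise coprime, and therefore $D$ is coprime to $p_1p_2p_3$. By (3.1), a character is determined by $e$, so $A$ is cyclic. Also $p_i+p_j$ is coprime to $D$ for $i\ne j$, because $-D=p_ip_j+p_k(p_i+p_j)$.

### 4.3. A dichotomy

For a prime power $m\mid D$, consider two conditions.

- $(Z_m)$: $F$ vanishes on $A[m]$.
- $(U_m)$: there is $u$ with $u^2\equiv-1\pmod m$ and $F(u\chi)=-F(\chi)$ for all $\chi\in A[m]$.

**Lemma 4.2.** *Let $d^k$ be the exact power of the prime $d$ dividing $D$. Let $m=d^j$ with $1\le j\le\lceil k/2\rceil$. Then $M$ has an element of order $m$. If $F|_{A[m]}$ is not invariant under translation by $A[d]$, then $(U_m)$ holds.*

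*Proof.* Write $A_d$ and $M_d$ for the $d$-primary parts. Smith normal form gives
$$M_d\cong\bigoplus_{i=1}^\nu\mathbb Z/d^{k_i},\qquad A_d^\nu/M_d\cong\bigoplus_{i=1}^\nu\mathbb Z/d^{k-k_i}.$$
These groups are isomorphic, so at least $\nu/2$ of the $k_i$ are at least $j$. Thus $V=M[m]$ satisfies $\dim d^{j-1}V\ge\nu/2$. This proves the first claim.

Let $\ell_i:V\to A[m]$ be the coordinate maps, so that $\sum_iF\circ\ell_i=0$. By hypothesis, the Fourier expansion of $F|_{A[m]}$ contains an injective character $\psi$. If $\ell_i$ is onto, the character $\psi\circ\ell_i$ has order $m$, and it must also occur in some $F\circ\ell_{i'}$ with $i'\ne i$. Then $\ell_{i'}$ is onto and has the same kernel as $\ell_i$.

So the surjective $\ell_i$, grouped by kernel, form $c\le\nu/2$ classes, each of size at least two. The other $\ell_i$ vanish on $d^{j-1}V$. Hence $\nu/2\le\dim d^{j-1}V\le c$, and equality holds throughout.

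It follows that all $\ell_i$ are onto, the classes are pairs, and one coordinate from each pair gives an isomorphism $V\cong A[m]^{\nu/2}$. Say $\ell_2=u\ell_1$. Then $(\chi,u\chi,0,\dots,0)\in V$ for all $\chi\in A[m]$, so $F(u\chi)=-F(\chi)$.

Finally, $M_d$ has $\nu/2$ nonzero cyclic summands and order $d^{k\nu/2}$. So it is free over $\mathbb Z/d^k$, and $V=d^{k-j}M_d$. If $\gamma$ generates $A_d$, then $M_d$ contains an element congruent to $(\gamma,u\gamma,0,\dots,0)$ modulo $mA_d^\nu$. Its self-linking vanishes, so $1+u^2\equiv0\pmod m$. ∎

Call a divisor $m$ of $D$ *good* if it is a prime, $9$ or $25$, and either $m\ge5$ and $(Z_m)$ holds, or $m\ge13$ and $(U_m)$ holds.

**Corollary 4.3.** *Every prime $d\mid D$ satisfies $(Z_d)$ or $(U_d)$. A good divisor exists unless $D\in\{5,9,25,45,225\}$.*

*Proof.* The first claim is Lemma 4.2 with $j=1$. It shows that every prime divisor $d\ge7$ is good.

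Suppose $27\mid D$. Since $-1$ is not a square modulo $3$, the function $F|_{A[9]}$ is $A[3]$-invariant. So it vanishes on $A[3]$ and, being even, is constant on the elements of order $9$. Applying (CG1) to an element of order $9$ in $M$ gives $(Z_9)$.

If $125\mid D$, Lemma 4.2 gives $(Z_5)$ or $(U_{25})$. In all other cases $D\mid225$, and $D\equiv1\pmod4$ leaves the listed values. ∎

### 4.4. The sum of the parameters

Put $s=p_1+p_2+p_3$. Either $(Z_m)$ or $(U_m)$ implies $\sum_{A[m]}F=0$. On $A[m]$, each of $x_1,x_2,x_3,e$ takes every value in $\frac1m\mathbb Z/\mathbb Z$ once. Therefore
$$\sum_{A[m]}E=-s\,\frac{m^2-1}{6m},\qquad\sum_{A[m]}|E|=\frac{m^2-1}{2m}. \tag{4.4}$$
Taking $m$ to be any prime divisor of $D$ gives $s\in\{\pm1,\pm3\}$.

**Lemma 4.4.** *Let $m$ be good. Suppose that $s=\pm3$, or that two parameters are congruent modulo $m$. Then $s=-3p_i$ for some $i$. In particular $s=\pm3$, and $K$ is $P(1,q,-q-4)$ up to mirror image.*

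*Proof.* We first show that, after relabelling, there is $\chi\in A[m]$ with $x_2=x_3=1/m$ and
$$E(j\chi)=\frac{2\kappa_j}{3}-\frac{2sj}{3m}\qquad(0<j<m/2), \tag{4.5}$$
where $\kappa_j\in\{0,\pm1\}$ and $\kappa_j\equiv j\kappa_1\pmod 3$.

*Suppose $s=\pm3$.* By (4.4), $sE<0$ on all nonzero elements of $A[m]$. Choose $\chi$ with $e=-2s/(3m)$. Then $\varepsilon(t\chi)$ is $1$ for $0<t<m/2$ and $-1$ for $m/2<t<m$. So (4.5) holds with $\kappa_j=0$.

Write $x_i=a_i/m$, and let $\bar a_i\in\{1,\dots,m-1\}$ be the inverse of $a_i$ modulo $m$. Sum $\varepsilon(t\chi)\sin(2\pi t/m)$ over $t$, using the identity
$$\sum_{t=1}^{m-1}(1-2t/m)\sin(2\pi nt/m)=\cot(\pi n/m).$$
This gives
$$\sum_{i=1}^3\cot\frac{\pi\bar a_i}m=\sum_{t=1}^{m-1}\Big|\sin\frac{2\pi t}m\Big|=\cot\frac\pi{2m}>2\cot\frac\pi m.$$
If at most one $\bar a_i$ were $1$, the left side would be at most $\cot(\pi/m)+2\cot(2\pi/m)<2\cot(\pi/m)$. So two of the $a_i$ equal $1$, as required.

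*Suppose $s=\pm1$ and $p_2\equiv p_3\pmod m$.* Choose $\chi$ with $x_2=x_3=1/m$.

In both cases, (3.1) gives $p_2\equiv p_3\equiv-2p_1\pmod m$ and $e=2p_1/m$. Hence
$$w=(s+3p_1)/m$$
is an even integer. For $0<j<m/2$ we have $\varepsilon(j\chi)=1$, and $E(j\chi)/2$ is the representative in $(-\frac12,\frac12)$ of
$$\frac{p_1j}{m}=\frac{wj}{3}-\frac{sj}{3m}.$$
When $s=\pm1$ the last term has absolute value less than $1/6$. This proves (4.5) in that case, with $\kappa_j\equiv wj\pmod3$.

Substituting (4.5) into (4.1) gives
$$3F(j\chi)=\frac{wj(m-3j)}m+2\kappa_j\qquad(0<j<m/2).$$
We must show $w=0$. Suppose instead that $|w|\ge2$.

Under $(Z_m)$, add the equations for $j=1$ and $j=2$. As $\kappa_2=-\kappa_1$, we get $m=5$. Then $j=1$ gives $w=-5\kappa_1$, which is impossible for a nonzero even integer.

Under $(U_m)$, write $m=g^2+h^2$ with $0<g<h$ coprime. Then $h\equiv\pm ug$, so $F(g\chi)+F(h\chi)=0$. That is,
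$$w(g+h-3)+2(\kappa_g+\kappa_h)=0.$$
Since $g+h$ is odd and at least $5$, this forces $g+h=5$ and $\kappa_g=\kappa_h\ne0$. As $\kappa_3=0$, we get $(g,h)=(1,4)$ and $m=17$. But then $5\equiv\pm3u$, whereas
$$3F(3\chi)+3F(5\chi)=2w+2\kappa_5\ne0.$$
This contradicts $(U_{17})$. ∎

Now take the mirror image if necessary and write $K=P(p,q,r)$ with $0<p\le q$ and $r<0$. Then
$$D=p^2+pq+q^2-s(p+q).$$

### 4.5. The case $s=\pm3$

By Corollary 4.3 and Lemma 4.4, we may assume $D\in\{5,9,25,45,225\}$. Put $P=(p-s/3)/2$ and $Q=(q-s/3)/2$. These are integers with $0\le P\le Q$ and
$$P^2+PQ+Q^2=(D+3)/4\in\{2,3,7,12,57\}.$$
The solutions are $(1,1)$, $(1,2)$, $(2,2)$ and $(1,7)$. The solution $(2,2)$ gives $p=q>1$, contrary to §4.2. If $P=1$, then either $p=s=3$ and $q+r=0$, which is excluded, or $p=1$ and $r=-q-4$.

### 4.6. The case $s=\pm1$

If $p=1$, then $s=-1$, because $q+r\ne0$. So $K=P(1,q,-q-2)$.

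Assume now that $p\ge3$; we derive a contradiction. By coprimality $p<q$, so $D\ge41$. Also $3\nmid D$, since a character of order $3$ would force $p\equiv q\equiv r\pmod3$ and hence $3\mid s$. So there is a good divisor $m$.

By Lemma 4.4 and §4.2, no two parameters are congruent up to sign modulo $m$. In particular $m\ge7$. Define functions on $\mathbb Z/m$ as follows:

- under $(Z_m)$, put $c(t)=\cos(2\pi t/m)$ and $g(n)=b(n)$;
- otherwise $(U_m)$ holds, and we put $c(t)=\cos(2\pi t/m)+\cos(2\pi ut/m)$ and $g(n)=b(n)+b(un)$.

Let $H=\{\pm1\}$ in the first case and $H=\{\pm1,\pm u\}$ in the second. Then $g$ is constant on $H$. We claim that
$$1<g(1)<\tfrac43,\qquad g(1)-g(n)>\tfrac{23}{36}\quad\text{for units }n\notin H. \tag{4.6}$$

To see this, put $\theta=\pi/m$. The function $\csc^2x-x^{-2}$ increases from $1/3$ to $1-4/\pi^2<3/5$ on $(0,\pi/2]$. So for $0<n<m/2$,
$$n^{-2}+\tfrac13\theta^2\le b(n)\le n^{-2}+\tfrac35\theta^2,\qquad b(n)\ge\theta^2.$$
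In the first case $m\ge7$, and the claim follows from
$$g(1)\le1+\tfrac35\theta^2,\qquad g(1)-g(n)\ge b(1)-b(2)\ge\tfrac34-\tfrac4{15}\theta^2.$$
In the second case $m\ge13$, and it follows from
$$1+\tfrac43\theta^2\le g(1)\le\tfrac54+\tfrac65\theta^2,\qquad g(n)\le b(2)+b(3)\le\tfrac{13}{36}+\tfrac65\theta^2.$$

Let $\chi_t\in A[m]$ be the character with $x_3=t/m$. In both cases $\sum_tF(\chi_t)c(t)=0$; in the second case this holds because $c(ut)=c(t)$. The mean of $E^2$ is $(1-m^{-2})/3$, and the mean of $c^2$ is at most $1$. So (4.2) and the Cauchy–Schwarz inequality give
$$|p\,g(p/r)+q\,g(q/r)+r\,g(1)|\le2\pi^2/\sqrt3<11.4,$$
where the quotients are taken modulo $m$. Since $r=s-p-q$,
$$p\big(g(1)-g(p/r)\big)+q\big(g(1)-g(q/r)\big)<11.4+s\,g(1)<20\cdot\tfrac{23}{36}. \tag{4.7}$$

Suppose $p/r\in H$. Then $p/r\equiv\pm u$ and $m\ge13$. From $s^2=p^2+q^2+r^2-2D$ we get
$$0\equiv p^2+r^2\equiv s^2-q^2=(p+r)(q+s)\pmod m.$$
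So $m$ divides the positive even number $q+s$, and $q\ge25$. Then (4.6) and (4.7) force $q/r\in H$. This gives $q\equiv\pm p$, which is excluded. Thus $p/r\notin H$, and in the same way $q/r\notin H$.

Now (4.6) and (4.7) give $p+q\le18$ if $s=1$, and $p+q\le16$ if $s=-1$. Exactly eleven pairwise coprime triples with $3\le p<q$ satisfy these bounds. The table rules out each one at a prime $d\mid D$.

A character is written as $(a_1,a_2,a_3)$, where $x_i=a_i/d$ and $\sum a_i=d$. By (4.1),
$$dF=\frac1d\sum p_ia_i(d-a_i)+d\tilde e,$$
where $d\tilde e$ is the even integer in $(-d,d)$ congruent to $-pa_1$ modulo $d$. The table shows the two terms separately.

| $(p,q,r)$ | $d$ | $u$ | $\chi$ | $dF(\chi)$ | $\pm u\chi$ | $dF(u\chi)$ |
|---|---|---|---|---|---|---|
| $(3,5,-7)$ | 41 | 9 | $(25,15,1)$ | $70-34$ | $(20,12,9)$ | $24+22$ |
| $(3,7,-11)$ | 89 | 34 | $(12,56,21)$ | $0-36$ | $(52,35,2)$ | $192+22$ |
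| $(5,7,-11)$ | 97 | 22 | $(20,42,35)$ | $0+94$ | $(45,46,6)$ | $228+66$ |
| $(5,9,-13)$ | 137 | 37 | $(20,72,45)$ | $0-100$ | $(55,61,21)$ | $238+136$ |
| $(3,11,-13)$ | 149 | 44 | $(12,71,66)$ | $-36-36$ | $(68,5,76)$ | $-320+94$ |
| $(7,11,-17)$ | 229 | 107 | $(42,110,77)$ | $0+164$ | $(86,138,5)$ | $896-144$ |
| $(3,13,-17)$ | 233 | 89 | $(12,182,39)$ | $0-36$ | $(97,112,24)$ | $560-58$ |
| $(5,13,-17)$ | 241 | 64 | $(40,71,130)$ | $-200-200$ | $(91,35,115)$ | $-350-214$ |
| $(5,7,-13)$ | 11 | none | $(2,3,6)$ | $-12-10$ | | |
| $(5,11,-17)$ | 7 | none | $(5,1,1)$ | $2-4$ | | |
| $(7,9,-17)$ | 11 | none | $(1,2,8)$ | $-16+4$ | | |

In the first eight rows, $\pm u$ are the square roots of $-1$ modulo $d$, and $F(\chi)+F(u\chi)\ne0$. In the last three rows, $-1$ is not a square and $F(\chi)\ne0$. So both $(Z_d)$ and $(U_d)$ fail in every row, contradicting Corollary 4.3.

This proves Theorem A for odd knots.

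## 5. Even pretzel knots

Let $K=P(p_1,p_2,2k)$ have finite order, with $p_1,p_2$ odd. The strands in the two odd columns are oriented in parallel. The Gordon–Litherland formula [GL] gives $\pm(\operatorname{sign}G-p_1-p_2)$ for the signature of $K$, and this must vanish.

If $p_1+p_2=0$, then $K$ appears in (1). Otherwise, after taking the mirror image if necessary, $p_1+p_2=2$ and $G$ is positive definite. So
$$K=P(-a,a+2,2k),\qquad a\ge-1\text{ odd},\qquad D=4k-a(a+2)>0.$$
If $a=\pm1$, then $K$ is a twist knot $T_N$. This is also an odd pretzel knot, so §4 applies. We show that $K$ has infinite order whenever $a\ge3$.

### 5.1. Determinant greater than one

Since $D\equiv1\pmod4$, we have $4k\ge a^2+2a+5$. Hence $k\ge5$ and $2k-a\ge7$.

Let $\chi$ have prime order $d\mid D$. If $e=0$, then exactly one of $x_1,x_2$ vanishes, because $a$ and $a+2$ are coprime. So $\eta=0$ in every case. Lemma 3.1, (CG2) and (2.3) give
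$$\bar f(\chi)\le\begin{cases}4-2\beta(2k+2)&\text{if }e\ne0,\\ 4-2\beta(2k+a+2)&\text{if }e=x_1=0,\\ 2-2\beta(2k-a)&\text{if }e=x_2=0.\end{cases}$$
All three bounds are negative, since $\beta>1/6$. Lemma 2.3 shows that $K$ has infinite order.

### 5.2. The knots $P_a$ with $a\ge5$

Now let $D=1$. Then $K=P_a$, with $a=2j-1$ and $k=j^2$ for some $j\ge2$. From here on $n=3$.

**Comparison with a twist knot.** Changing an odd parameter by $6l$ is a $\pm1/(3l)$ surgery on an unknot $\gamma$ that links the knot twice. The triple branched covers before and after the change are Dehn fillings of one manifold $Z$, the preimage of the exterior of $\gamma$.

The boundary of $Z$ is a single torus, and the deck transformation $T$ acts trivially on its homology. Since $1+T+T^2$ annihilates $H_1(\Sigma_3)$, every character of prime order $d\ne3$ vanishes on $\partial Z$. So these characters of the two covers correspond bijectively and compatibly with taking multiples, and Lemma 2.1(b) applies to them.

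Modulo $6$, the pair $(-a,a+2)$ is $(1,1)$ if $3\mid j$, and is $(-1,3)$ or $(3,-1)$ otherwise. So two such changes turn $K$ into $T_N$, where
$$N=j^2\ \text{ if }3\mid j,\qquad N=j^2-1\ \text{ otherwise}.$$
Put $Y=\Sigma_3(T_N)$. By Lemma 2.1(b) and (CG2), corresponding characters of prime order $d\ne3$ satisfy
$$f(\chi)\le\sigma(Y,\chi)+\eta(Y,\chi)+5, \tag{5.1}$$
where $f$ is the invariant of $K$.

**A surgery description of $Y$.** The knot $T_N$ is obtained from a Whitehead link $U\cup c$ by $\delta/N$ surgery on $c$, where $\delta=\pm1$. By the symmetry of this link, $c$ bounds an immersed disc in the complement of $U$ that runs once around $U$ and has a single clasp.

In the triple cover branched over $U$, this disc lifts to three embedded discs, clasped cyclically. Their boundaries $c_1,c_2,c_3$ have equal pairwise linking numbers. After mirroring both $K$ and $T_N$ if necessary, these equal $1$. The zero framing of $c$ then lifts to the framing $-2$. So $Y$ is $(-2+\delta/N)$ surgery on each $c_i$, and $|H_1(Y)|=(3N-\delta)^2$. The Alexander polynomial of $T_N$ gives $|H_1(Y)|=(3N+1)^2$, so $\delta=-1$.

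Equivalently, $Y$ is integral surgery on a six-component link: the $c_i$ with framing $-2$, and a meridian $c_i'$ of each with framing $N$. The linking matrix has signature $0$, because splitting off the three positive entries $N$ leaves a negative definite matrix.

Let $y_i$ and $x_i$ be the values of a character on the meridians of $c_i$ and $c_i'$. The relations are $y_i+Nx_i=0$ and $x_i=3y_i-(y_1+y_2+y_3)$. They are equivalent to
$$y_1+y_2+y_3=0,\qquad x_i=3y_i,\qquad(3N+1)y_i=0. \tag{5.2}$$

**Estimates.** Let $\chi$ have prime order $d\mid3N+1$. At most one $y_i$ vanishes. We average over the nonzero multiples of $\chi$. Since $(1-2x)^2=1-4B(x)$, each product $(1-2x)(1-2y)$ in (2.2) has average at most $1-4\beta$ in absolute value.

*Suppose no $y_i$ vanishes.* The link bounds a C-complex of six discs with six clasps, whose first Betti number is one. So $|\sigma_L|\le1$. The triple cover of a two-bridge knot has Heegaard genus at most two, so $\eta\le1$. By (2.2) and (5.1),
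$$\bar f(\chi)\le1-2(3N-6)\beta+6(1-4\beta)+1+5=13-6(N+2)\beta. \tag{5.3}$$

*Suppose one vanishes, say $y_3=x_3=0$.* Omit $c_3$. What remains is the linear chain with framings $(N,-2,-2,N)$, together with a split $N$-framed unknot carrying the trivial character. The chain has signature $0$, has a contractible C-complex, and gives a lens space. So this manifold has $\eta=0$, and its average $\sigma$ is at most $-2(2N-4)\beta+3(1-4\beta)$.

The five-component linking matrix has signature $1$, so the handle along $c_3$ has signature $-1$. By Lemma 2.1(a), attaching it does not increase $\sigma+\eta$. Hence
$$\bar f(\chi)\le-2(2N-4)\beta+3(1-4\beta)+5=8-4(N+1)\beta. \tag{5.4}$$

If $j\ge4$, then $N\ge15$, and both (5.3) and (5.4) are negative for every prime $d\mid3N+1$. If $j=3$, then $N=9$ and we take $d=2$. By (5.2) one $y_i$ must vanish, and (5.4) with $\beta=1/4$ gives $\bar f\le-2$. In each case $K$ has infinite order by Lemma 2.3.

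### 5.3. The knot $P_3=P(-3,5,8)$

Here $N=3$. By (5.2) and the correspondence in §5.2, $\Sigma_3(K)$ has exactly three characters of order $2$. The deck group fixes none of them, so it permutes them transitively. They therefore have the same function $f_z$. By Lemmas 2.2(b) and 2.3, it suffices to find a simple zero on $S^1$ of the order of $H_1(X_3;R)$. We compute this order from an induced representation, as in [HKL].

**The representation.** Label the pairs of meridians at the tops of the three columns $(a,b)$, $(b^{-1},c^{-1})$ and $(c,a^{-1})$. A half twist acts by $(u,v)\mapsto(uvu^{-1},u)$. Closing the bottom gives three relations, any one of which is redundant. So the knot group has generators $a,b,c$ and relations
$$h^4ah^{-4}=(ab)^{-1}b(ab),\qquad h^4ch^{-4}=(cb)^{-2}b(cb)^2,\qquad\text{where }h=ca^{-1}.$$

Let $S$ be the permutation matrix $e_1\mapsto e_2\mapsto e_3\mapsto e_1$. Let $J=\operatorname{diag}(1,-1,-1)$, and let $\xi^3=t$. The assignment
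$$a\mapsto x=\xi JS,\qquad b,c\mapsto y=\xi S$$
is a representation, because $h\mapsto J$ and $xyx=yxy$. Also $x^3=y^3=tI$.

On the group of the three-fold cyclic cover, this representation is diagonal with entries $\pm t^\phi$. It is induced from $t^\phi$ times an order-two character of $\Sigma_3$. By Shapiro's lemma, the required order is the determinant of the Fox matrix with the $b$-column deleted, up to units and powers of $t-1$. Those powers account for $\det(1-y)=1-t$ and for the Dehn filling.

**The Fox matrix.** Let $\partial$ be the derivation with $\partial a=\alpha$, $\partial b=0$ and $\partial c=\gamma$. Put $\Pi=(1+J)/2=e_1e_1^T$. Then $\partial(h^4)=4\Pi(\gamma-\alpha)$.

Apply $\partial$ to the two relations, and multiply by $(1-x)^{-1}$ and $(1-y)^{-1}$ respectively. The results are
$$\mathcal X\alpha+4\Pi(\gamma-\alpha)=0,\qquad \mathcal Y\gamma+4\Pi(\gamma-\alpha)=0,$$
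where
$$\mathcal X=(1-x)^{-1}+(xy)^{-1},\qquad \mathcal Y=y^{-4}(1-y)^{-1}\Phi(y),\qquad\Phi(t)=t^4-t^3+t^2-t+1.$$
Since $\Pi$ has rank one, the determinant of this system is
$$\det\mathcal X\,\det\mathcal Y\,\big(1+4e_1^T\mathcal Y^{-1}e_1-4e_1^T\mathcal X^{-1}e_1\big). \tag{5.5}$$

We have $\mathcal X^{-1}=xy\,C^{-1}(1-x)$, where
$$C=1-x+xy=\begin{pmatrix}1&\xi^2&-\xi\\ \xi&1&-\xi^2\\-\xi^2&\xi&1\end{pmatrix},\qquad\det C=(1-t)^2.$$
Thus $\det\mathcal X=t^{-2}(1-t)$. If $Cv=(1-x)e_1=(1,\xi,0)^T$, the first two rows give $v_2=0$. Hence $e_1^T\mathcal X^{-1}e_1=\xi^2v_2=0$.

Next, $\Phi(y)=(1+y^5)/(1+y)$ gives $\det\mathcal Y=t^{-4}\Phi(t)/(1-t)$ and
$$\mathcal Y^{-1}=\frac{y^4(1-y^2)(1-y^5+y^{10})}{1+t^5}.$$
Only the terms $-y^6$ and $-y^9$ contribute to the diagonal. So $e_1^T\mathcal Y^{-1}e_1=-t^2/\Phi(t)$.

Therefore (5.5) equals
$$t^{-6}\big(\Phi(t)-4t^2\big)=t^{-4}(\lambda^2-\lambda-5),\qquad\lambda=t+t^{-1}.$$
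The simple root $\lambda=(1-\sqrt{21})/2$ lies in $(-2,2)$. It gives a simple zero on $S^1\setminus\{1\}$. So $P_3$ has infinite order, and the proof of Theorem A is complete. ∎
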